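\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{se}[thm]{}
\newtheorem*{remark*}{Remark}

\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
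\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Ground states, $L$-series and number fields]{Ground States, $L$-series\\ and Isomorphism of Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
By a theorem of Cornelissen and Marcolli, two number fields are isomorphic precisely when their quantum statistical mechanical systems admit an isomorphism that respects certain non-involutive subalgebras, and also precisely when their abelian $L$-series, or their reciprocity maps, can be matched. We give a short proof of all three statements, in which the condition on subalgebras is not needed.

In the first part, we compute a finite-dimensional trace in two bases, and conclude that isomorphic systems give asymptotically the same coefficients of $L$-series. In the second part, we read off the field from these coefficients for one quadratic character. The arithmetic input consists of the basic properties of the Artin map and Chebotarev's theorem.
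\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

How much of the quantum statistical mechanical (QSM) system of a number field $\bK$ does one have to reconstruct in order to recognize $\bK$? The system, due to Bost and Connes for $\Q$ (\cite{BC}) and to Ha and Paugam in general (\cite{HP}, cf.\ \cite{LLN}), is a crossed product
$$ A_{\bK} = C(X_{\bK}) \rtimes J_{\bK}^+ $$
for an action of the semigroup $J_{\bK}^+$ of integral ideals on a compact space $X_{\bK}$, together with a time evolution $\sigma_{\bK}$ defined by the norm. It contains a non-involutive ``dagger subalgebra'' $A_{\bK}^\dagger$ (the definitions are in Section \ref{system}). The following routes lead from the system to the field.
\begin{enumerate}
\item[\textbf{(R1)}] Cornelissen and Marcolli (\cite{CM}) start from the \textbf{dagger subalgebra}. They recover in turn the action of $J_{\bK}^+$ on $X_{\bK}$, the abelianized Galois group, the local units, the multiplication of totally positive integers, and finally their addition. Without the dagger subalgebra, they obtain the zeta function (cf.\ also \cite{CM1}).
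\item[\textbf{(R2)}] The later treatment by Cornelissen, de Smit, Li, Marcolli and Smit goes from the \textbf{dynamical system} $(X_{\bK},J_{\bK}^+)$ to the reciprocity map (\cite{CLMS}), and from there to $L$-series and to the field (\cite{CdSLMS}). The last step is an argument of de Smit: he realizes a wreath product as a Galois group by the Grunwald--Wang theorem, and studies a monomial representation of it.
\item[\textbf{(R3)}] Kubota and Takeishi (\cite{KT}) dispense with the dagger subalgebra, and even with the time evolution. They rebuild the dynamical system from the primitive ideals of $A_{\bK}$ and the \textbf{$K$-theory} of its subquotients, and then apply \textbf{(R2)}.
\end{enumerate}
Each of these passes through a conjugacy of dynamical systems, a bijection of primes and an isomorphism of abelianized Galois groups. We prove the following theorem without constructing any of them.

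\begin{introtheorem} \label{main}
For number fields $\bK$ and $\bL$, each of the following statements implies the others:
\begin{enumerate}
\item[\textup{(i)}] \textup{[Field isomorphism]} there is an isomorphism of fields $\bK \isomto \bL$;
\item[\textup{(ii)}] \textup{[Dagger isomorphism]} there is an isomorphism of $C^*$-algebras $\varphi \colon A_{\bK} \isomto A_{\bL}$ with $\varphi \circ \sigma_{\bK,t} = \sigma_{\bL,t} \circ \varphi$ for all $t \in \R$, and $\varphi(A_{\bK}^\dagger)=A_{\bL}^\dagger$;
\item[\textup{(ii)$'$}] \textup{[QSM-isomorphism]} there is an isomorphism of $C^*$-algebras $\varphi \colon A_{\bK} \isomto A_{\bL}$ with $\varphi \circ \sigma_{\bK,t} = \sigma_{\bL,t} \circ \varphi$ for all $t \in \R$.
\end{enumerate}
\end{introtheorem}

The equivalence of (i) and (ii) is Theorem 1 of \cite{CM}. Whether (ii)$'$ suffices was asked in that paper, and answered by \textbf{(R3)}. Our argument also yields Theorems 2 and 3 of \cite{CM}, which we state together.

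\begin{introtheorem} \label{main2}
Statement \textup{(i)} is also equivalent to each of the following:
\begin{enumerate}
\item[\textup{(iii)}] \textup{[L-isomorphism]} some isomorphism of character groups $\psi \colon \widehat G_{\bK}^{\ab} \isomto \widehat G_{\bL}^{\ab}$ satisfies
$$L_{\bK}(\chi,s)=L_{\bL}(\psi(\chi),s) \quad \mbox{for all } \chi \in \widehat G_{\bK}^{\ab};$$
\item[\textup{(iv)}] \textup{[Reciprocity isomorphism]} there are an isomorphism of topological groups $\hat\psi \colon G_{\bK}^{\ab} \isomto G_{\bL}^{\ab}$ and a norm-preserving isomorphism of semigroups $\Psi \colon J_{\bK}^+ \isomto J_{\bL}^+$ with this property: if $U \subseteq G_{\bK}^{\ab}$ is an open subgroup and the prime $\p$ is unramified in the fixed field of $U$, then $\Psi(\p)$ is unramified in the fixed field of $\hat\psi(U)$, and
$$\hat\psi(\Frob_{\p})=\Frob_{\Psi(\p)} \quad \mbox{in } G_{\bL}^{\ab}/\hat\psi(U).$$
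\end{enumerate}
\end{introtheorem}

Here is the plan of the proof. For a prime number $p$, let $a_p(\chi)$ be the coefficient of $p^{-s}$ in the $L$-series of $\chi$. All implications towards (i) go through one condition:
\begin{quote}
$(\ast)$ \ \emph{For every $\chi \in \widehat G_{\bK}^{\ab}$ there is an $\eta \in \widehat G_{\bL}^{\ab}$ such that $a_p(\chi)-a_p(\eta) \to 0$ as $p \to \infty$.}
\end{quote}
That (iii) and (iv) imply $(\ast)$ is immediate.

In Part \ref{part1} we deduce $(\ast)$ from (ii)$'$. Every $\gamma \in G_{\bL}^{\ab}$ gives a representation of $A_{\bL}$ on $\ell^2(J_{\bL}^+)$, and $\varphi$ turns it into a representation of $A_{\bK}$. The level of energy $\log p$ then has two orthonormal bases, indexed by the primes of norm $p$ in $\bL$ and in $\bK$, respectively. A character $\chi$ defines an element $f_\chi \in A_{\bK}$, and we compute its trace on this level in both bases. For large $p$, the outcome says that the expectation of $\varphi(f_\chi)$ in the ground state, as a function of $\gamma$, is almost an eigenfunction of the sum of the translations by the inverse Frobenius elements of the primes of norm $p$ in $\bL$, with eigenvalue $a_p(\chi)$. Any non-zero Fourier coefficient of this function provides $\eta$.

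In Part \ref{part2} we deduce (i) from $(\ast)$. By Chebotarev's theorem, the asymptotic behaviour of $a_p(\chi)$ determines a function $t_\chi$ on $G_{\Q}=\Gal(\Qbar/\Q)$. For a suitable quadratic $\chi$ and a suitable $\tau \in G_{\Q}$, the set
$$ \{ g \in G_{\Q} \, : \, t_\chi(\tau g) \neq t_\chi(g) \} $$
is a subgroup, and its fixed field is isomorphic both to $\bK$ and to $\bL$.

\begin{remark*}[Sources of Part \ref{part1}]
The representations on $\ell^2(J_{\bK}^+)$ are the standard ones (\cite{BC}, \cite{LLN}). The functions $f_\chi$ are those of \cite{CM}, Section 3, where it is noted that Gibbs states evaluate on them to normalized $L$-series. The energy levels of the two systems are compared in \cite{CM}, Section 4, to obtain the equality of zeta functions; this corresponds to $\chi=1$ in Proposition \ref{trace}. What we add is that the comparison can be made for every $\chi$ with no knowledge of the element $\varphi(f_\chi)$, because Lemma \ref{large} holds for \emph{all} elements of the algebra. No result of \cite{CM}, or of \textbf{(R2)} and \textbf{(R3)}, is used.
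\end{remark*}

\begin{remark*}[Sources of Part \ref{part2}]
The idea of inducing to $\Q$ a character that singles out one prime above a totally split prime is de Smit's (\cite{CdSLMS}, Theorem 10.1); a version with explicit traces is in \cite{Sol1}. Pintonello showed that one quadratic character of this kind determines the field when the zeta function is also given (\cite{Pin}, Proposition 2.2.1 and Theorem 2.3.1, which we cite after \cite{Sol2}). Solomatin (\cite{Sol2}) recently gave a treatment by Mackey's formula and the Clifford correspondence, which needs neither the wreath product nor Grunwald--Wang. Part \ref{part2} is a shortened form of this line of argument. Since the split prime may be chosen for both fields at once, the group theory comes down to the subtraction in Lemma \ref{stab}.
\end{remark*}

\begin{remark*}[Finer results]
The time evolution is essential to our argument, so it does not reprove the theorem of \cite{KT} on the bare $C^*$-algebra. Nor do we treat the bijection between L-isomorphisms and field isomorphisms (Smit \cite{Smit}), or the functorial reconstruction of a field from its $L$-series (Zheng \cite{Zheng}).
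\end{remark*}

\section*{Notations and conventions}

We mostly keep the symbols of \cite{CM}, and drop the index $\bK$ when only one field is involved.

\medskip

{\footnotesize
\noindent $J_{\bK}^+$, $N$ \dotfill semigroup of non-zero integral ideals of $\bK$ (with unit $1$), and the norm on it\\
$\hO_{\bK}=\prod_{\p} \hO_{\bK,\p}$ \dotfill finite integral adeles, with the product topology\\
$\varpi_{\p}$ \dotfill idele equal to a chosen uniformizer at $\p$, and to $1$ elsewhere\\
$\varpi_{\fn}$ \dotfill $\prod_{\p} \varpi_{\p}^{v_{\p}(\fn)}$, for $\fn \in J_{\bK}^+$\\
$G_{\bK}^{\ab}$, $\widehat G_{\bK}^{\ab}$ \dotfill the group $\Gal(\bK^{\ab}/\bK)$, and its group of continuous characters\\
$\vartheta_{\bK}$ \dotfill Artin map from the ideles to $G_{\bK}^{\ab}$; we write $\vartheta_{\bK}(\fn)$ for $\vartheta_{\bK}(\varpi_{\fn})$\\
$\bK_\chi$ \dotfill fixed field of the kernel of $\chi \in \widehat G_{\bK}^{\ab}$, a finite extension of $\bK$\par}

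\medskip

From class field theory we use the following (\cite{Neukirch}, Chapter VI). The map $\vartheta_{\bK}$ is a continuous homomorphism. If $\chi$ is unramified at $\p$ (i.e., $\p$ is unramified in $\bK_\chi$), then $\chi \circ \vartheta_{\bK}$ is trivial on $\hO_{\bK,\p}^*$, and
$$ \chi(\p):=\chi(\Frob_{\p})=\chi(\vartheta_{\bK}(\p)). $$
At the finitely many ramified primes we put $\chi(\p)=0$, and we extend multiplicatively to $J_{\bK}^+$. Thus
$$ L_{\bK}(\chi,s)=\sum_{\fn \in J_{\bK}^+} \frac{\chi(\fn)}{N(\fn)^{s}} \quad \mbox{ and } \quad a_p(\chi)=\sum_{N(\p)=p} \chi(\p). $$
The letter $p$ always denotes a prime number. Ideals of norm $p$ are prime, and there are at most $[\bK:\Q]$ of them.

\part{FROM QSM-ISOMORPHISM TO $L$-SERIES} \label{part1}

\section{The QSM-system of a number field} \label{system}

\begin{se}
Let $X_{\bK}$ be the compact Hausdorff space of classes $[\gamma,\rho]$ of pairs in $G_{\bK}^{\ab} \times \hO_{\bK}$ under
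$$ (\gamma,\rho) \sim (\vartheta(u)^{-1}\gamma, u\rho) \qquad (u \in \hO_{\bK}^*). $$
The semigroup $J_{\bK}^+$ acts on it by
$$ \fn \ast [\gamma,\rho] = [\vartheta(\fn)^{-1}\gamma, \varpi_{\fn}\rho], $$
independently of the choice of uniformizers. An ideal $\fn$ maps $X_{\bK}$ homeomorphically onto the open and closed set $\fn \ast X_{\bK} = \{[\gamma,\rho] : \rho \in \varpi_{\fn}\hO_{\bK}\}$, whose characteristic function we call $e_{\fn}$. We abbreviate $\fn \ast [\gamma,1]$ to $\fn \ast \gamma$.
\end{se}

\begin{df}
The algebra $A_{\bK}=C(X_{\bK}) \rtimes J_{\bK}^+$ is the universal $C^*$-algebra generated by the unital subalgebra $C(X_{\bK})$ and isometries $\mu_{\fn}$ ($\fn \in J_{\bK}^+$) such that $\mu_1=1$, $\mu_{\fm}\mu_{\fn}=\mu_{\fm\fn}$, and such that for $f \in C(X_{\bK})$, the element $\mu_{\fn} f \mu_{\fn}^*$ is the function given by
\begin{equation} \label{cov}
(\mu_{\fn} f \mu_{\fn}^*)(\fn \ast x) = f(x), \qquad \mu_{\fn} f \mu_{\fn}^* = 0 \ \mbox{ outside } \fn \ast X_{\bK}.
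\end{equation}
In particular $\mu_{\fn}\mu_{\fn}^*=e_{\fn}$. The \emph{time evolution} is the group of automorphisms with
$$ \sigma_{\bK,t}(f)=f, \qquad \sigma_{\bK,t}(\mu_{\fn})=N(\fn)^{it}\mu_{\fn} \qquad (t \in \R). $$
The \emph{dagger subalgebra} $A_{\bK}^\dagger$ is generated by $C(X_{\bK})$ and the $\mu_{\fn}$, without taking adjoints or closure.
\end{df}

\begin{lem} \label{rel} Let $f \in C(X_{\bK})$ and $\fm,\fn \in J_{\bK}^+$.
\begin{enumerate}
\item[\textup{(a)}] We have $f\mu_{\fn}=\mu_{\fn} f'$, where $f'(x)=f(\fn \ast x)$.
\item[\textup{(b)}] If $\fm$ and $\fn$ are coprime, then $\mu_{\fm}^*\mu_{\fn}=\mu_{\fn}\mu_{\fm}^*$.
\item[\textup{(c)}] The monomials $\mu_{\fm} f \mu_{\fn}^*$ span a dense subspace of $A_{\bK}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cov}, $f e_{\fn}=\mu_{\fn} f' \mu_{\fn}^*$; multiplying on the right by $\mu_{\fn}$ gives (a). For coprime ideals $e_{\fm}e_{\fn}=e_{\fm\fn}$, so
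$$ \mu_{\fm}^*\mu_{\fn} = \mu_{\fm}^* e_{\fm} e_{\fn} \mu_{\fn} = \mu_{\fm}^* \mu_{\fm\fn}\mu_{\fm\fn}^* \mu_{\fn} = \mu_{\fn}\mu_{\fm}^*. $$
For (c), it is enough to see that a product of two monomials is a monomial. Cancel the greatest common divisor in the middle factor $\mu_{\fn}^*\mu_{\fm'}$, interchange what is left by (b), and move the functions to the middle by (a) and its adjoint.
\end{proof}

\begin{lem} \label{fchi}
Let $\chi \in \widehat G_{\bK}^{\ab}$, and let $S$ be the set of primes at which it ramifies. There is a function $f_\chi \in C(X_{\bK})$ with
$$ |f_\chi|^2=\prod_{\p \in S}(1-e_{\p}) \quad \mbox{ and } \quad f_\chi \mu_{\p} = \chi(\p)\, \mu_{\p} f_\chi \ \mbox{ for all primes } \p. $$
\end{lem}

\begin{proof}
For $\rho \in \hO_{\bK}$, let $\rho_S$ agree with $\rho$ at the primes in $S$ and be $1$ elsewhere. Put
$$ f_\chi([\gamma,\rho]) = \begin{cases} \chi(\gamma\, \vartheta(\rho_S))^{-1} & \mbox{if } \rho_S \in \hO_{\bK}^*, \\ 0 & \mbox{otherwise.} \end{cases} $$
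Changing the representative by $u \in \hO_{\bK}^*$ multiplies $\gamma\,\vartheta(\rho_S)$ by $\vartheta(u^{-1}u_S)$. This does not affect the value, since by continuity $\chi \circ \vartheta$ is trivial on $\prod_{\p \notin S}\hO_{\bK,\p}^*$. The condition $\rho_S \in \hO_{\bK}^*$ defines the open and closed set with characteristic function $\prod_{\p \in S}(1-e_{\p})$, so $f_\chi$ is continuous and satisfies the first identity. If $\p \notin S$, then $(\varpi_{\p}\rho)_S=\rho_S$, and hence $f_\chi(\p \ast x)=\chi(\p)f_\chi(x)$. If $\p \in S$, both sides of this equation vanish. Now apply Lemma \ref{rel}(a).
\end{proof}

\section{Ground states and energy levels}

\begin{se} \label{reps}
Let $\cH=\ell^2(J_{\bK}^+)$, with standard basis $(\varepsilon_{\fa})$. For $\gamma \in G_{\bK}^{\ab}$, the operators
$$ \pi_\gamma(f)\,\varepsilon_{\fa}=f(\fa \ast \gamma)\,\varepsilon_{\fa}, \qquad \pi_\gamma(\mu_{\fn})\,\varepsilon_{\fa}=\varepsilon_{\fn\fa} $$
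satisfy \eqref{cov}, because $\fa \ast \gamma$ lies in $\fn \ast X_{\bK}$ exactly if $\fn$ divides $\fa$. So they define a representation $\pi_\gamma$ of $A_{\bK}$. We consider the states
$$ \omega_\gamma^{\fa}(a)=\langle \pi_\gamma(a)\varepsilon_{\fa},\varepsilon_{\fa}\rangle, $$
and call $\omega_\gamma:=\omega_\gamma^1$ the \emph{ground state} belonging to $\gamma$.

For real $r>0$, let $\cH_r$ be the span of the $\varepsilon_{\fa}$ with $N(\fa)=r$; this is the \emph{level of energy} $\log r$. The levels are finite-dimensional and mutually orthogonal, and
\begin{equation} \label{bottom}
\cH_1=\C\varepsilon_1, \qquad \cH_r=0 \ \mbox{ for } r<1.
\end{equation}
The unitaries $U_t \colon \varepsilon_{\fa} \mapsto N(\fa)^{it}\varepsilon_{\fa}$ satisfy $U_t\pi_\gamma(a)=\pi_\gamma(\sigma_t(a))U_t$, as one checks on generators, and $\cH_r$ consists of the vectors $v$ with $U_tv=r^{it}v$ for all $t$. Therefore, for $\lambda>0$,
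\begin{equation} \label{shift}
\sigma_t(a)=\lambda^{it}a \ \mbox{ for all } t \quad \Longrightarrow \quad \pi_\gamma(a)\cH_r \subseteq \cH_{\lambda r}.
\end{equation}
\end{se}

Exciting a ground state by a large prime has almost the same effect as translating $\gamma$:

\begin{lem} \label{large}
For every $a \in A_{\bK}$, the functions $\gamma \mapsto \omega_\gamma^{\fa}(a)$ are continuous, and
$$ \sup_{\gamma \in G_{\bK}^{\ab}} \left| \omega_\gamma^{\q}(a)-\omega_{\vartheta(\q)^{-1}\gamma}(a) \right| \longrightarrow 0 $$
as $\q$ runs through the primes with $N(\q) \to \infty$.
\end{lem}

\begin{proof}
States have norm one, so the elements $a$ with these two properties form a closed linear subspace. By Lemma \ref{rel}(c), we may take $a=\mu_{\fm}f\mu_{\fn}^*$. If $\fm \neq \fn$, then $\pi_\gamma(a)$ sends each basis vector to zero or to a multiple of a different basis vector, so all $\omega_\gamma^{\fa}(a)$ vanish. If $\fm=\fn$, then $a \in C(X_{\bK})$, and $\omega_\gamma^{\fa}(a)=a(\fa \ast \gamma)$ is continuous in $\gamma$. With $\gamma'=\vartheta(\q)^{-1}\gamma$, the difference to be estimated is
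$$ a([\gamma',\varpi_{\q}])-a([\gamma',1]). $$
Since $\varpi_{\q}$ differs from $1$ only in the component $\q$, it tends to $1$ in the product topology of $\hO_{\bK}$. The claim follows from the uniform continuity of $a$ on the compact group $G_{\bK}^{\ab} \times \hO_{\bK}$.
\end{proof}

\section{QSM-isomorphism and coefficients of $L$-series}

In this section, $\varphi \colon A_{\bK} \isomto A_{\bL}$ is as in (ii)$'$. We fix $\chi \in \widehat G_{\bK}^{\ab}$ and put
$$ b=\varphi(f_\chi) \in A_{\bL}. $$
The Hilbert space $\cH$, the representations and the states are those of $\bL$.

\begin{prop} \label{trace}
For all $\gamma \in G_{\bL}^{\ab}$ we have $|\omega_\gamma(b)|=1$, and for all prime numbers $p$,
\begin{equation} \label{traceid}
\sum_{\substack{\q \in J_{\bL}^+ \\ N(\q)=p}} \omega_\gamma^{\q}(b) = a_p(\chi)\,\omega_\gamma(b).
\end{equation}
\end{prop}

\begin{proof}
Let $A_{\bK}$ act on $\cH=\ell^2(J_{\bL}^+)$ through $\pi_\gamma \circ \varphi$, and write $v=\varepsilon_1$. As $\varphi$ intertwines the time evolutions, \eqref{shift} applies to the images of $f \in C(X_{\bK})$, $\mu_{\fn}$ and $\mu_{\fn}^*$ ($\fn \in J_{\bK}^+$), with $\lambda=1$, $N(\fn)$ and $N(\fn)^{-1}$, respectively. In view of \eqref{bottom}, this gives
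\begin{equation} \label{vac}
f v \in \C v, \qquad \mu_{\fn}v \in \cH_{N(\fn)}, \qquad \mu_{\fn}^*v=0 \ \mbox{ if } \fn \neq 1.
\end{equation}
In particular $f_\chi v=\omega_\gamma(b)v$. Moreover $e_{\p}v=\mu_{\p}\mu_{\p}^*v=0$ for all primes $\p$, so $|f_\chi|^2v=v$ by Lemma \ref{fchi}. Hence $|\omega_\gamma(b)|=1$.

Next we show:
\begin{quote}
\emph{The vectors $\mu_{\p}v$, for $\p \in J_{\bK}^+$ of norm $p$, form an orthonormal basis of $\cH_p$.}
\end{quote}
They are unit vectors in $\cH_p$. They are orthogonal, since for $\p \neq \p'$ we have $\mu_{\p}^*\mu_{\p'}v=\mu_{\p'}\mu_{\p}^*v=0$ by Lemma \ref{rel}(b) and \eqref{vac}. Since $\varphi$ is surjective, $A_{\bK}v=\pi_\gamma(A_{\bL})\varepsilon_1$ contains the standard basis of $\cH$. By \eqref{vac}, a monomial $\mu_{\fm}f\mu_{\fn}^*$ sends $v$ to a multiple of $\mu_{\fm}v$. So by Lemma \ref{rel}(c), the vectors $\mu_{\fm}v \in \cH_{N(\fm)}$ ($\fm \in J_{\bK}^+$) span a dense subspace of $\cH$. Projecting orthogonally onto $\cH_p$, we see that those with $N(\fm)=p$ span $\cH_p$, as required.

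In this basis, $f_\chi$ is diagonal, because Lemma \ref{fchi} gives
$$ f_\chi\,\mu_{\p}v=\chi(\p)\,\mu_{\p}f_\chi v=\chi(\p)\,\omega_\gamma(b)\,\mu_{\p}v. $$
Its trace on $\cH_p$ is therefore the right hand side of \eqref{traceid}. The left hand side is the same trace, computed in the basis $(\varepsilon_{\q})$.
\end{proof}

\begin{prop} \label{match}
There is a character $\eta \in \widehat G_{\bL}^{\ab}$ with $a_p(\chi)-a_p(\eta) \to 0$ as $p \to \infty$. Thus \textup{(ii)$'$} implies $(\ast)$.
\end{prop}

\begin{proof}
The function $\gamma \mapsto \omega_\gamma(b)$ on the compact abelian group $G_{\bL}^{\ab}$ is continuous and non-zero. So there is a character $\eta$ for which the Haar integral
$$ c=\int \omega_\gamma(b)\,\eta(\gamma)\,d\gamma $$
is not zero. Let $\q$ be a prime of $\bL$ at which $\eta$ is unramified. By Lemma \ref{large} for $\bL$ and translation invariance,
$$ \int \omega_\gamma^{\q}(b)\,\eta(\gamma)\,d\gamma = \int \omega_{\vartheta(\q)^{-1}\gamma}(b)\,\eta(\gamma)\,d\gamma+o(1) = \eta(\q)\,c+o(1) $$
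as $N(\q) \to \infty$. Now integrate \eqref{traceid} against $\eta$. The sum has at most $[\bL:\Q]$ terms, so
$$ a_p(\eta)\,c+o(1)=a_p(\chi)\,c, $$
and we divide by $c$.
\end{proof}

\part{FROM $L$-SERIES TO FIELD ISOMORPHISM} \label{part2}

\section{Coefficients and Frobenius elements}

\begin{se}
Let $\chi \in \widehat G_{\bK}^{\ab}$. For an embedding $\iota \colon \bK \to \Qbar$, put
$$ G_\iota=\{g \in G_{\Q} \, : \, g\iota=\iota\}=\Gal(\Qbar/\iota\bK). $$
Extend $\iota$ to an embedding $\tilde\iota$ of $\bK^{\ab}$. Then $\chi_\iota(g)=\chi(\tilde\iota^{-1}g\,\tilde\iota)$ is a character of $G_\iota$, which does not depend on $\tilde\iota$ because $G_{\bK}^{\ab}$ is abelian. We extend $\chi_\iota$ by zero to a function on $G_{\Q}$, and sum over all embeddings:
$$ t_\chi=\sum_{\iota}\chi_\iota. $$
The value $t_\chi(g)$ depends only on the restriction of $g$ to the normal closure of $\bK_\chi$ over $\Q$. (The function $t_\chi$ is the character of the representation induced by $\chi$, and the next lemma is a case of Artin's induction formula, but we need no representation theory.)

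By a \emph{Frobenius element at $p$} in $G_{\Q}$ we mean the restriction, along some embedding $\Qbar \subseteq \Qbar_p$, of an element of $\Gal(\Qbar_p/\Q_p)$ that acts as $x \mapsto x^p$ on the residue field. We use Chebotarev's theorem (\cite{Neukirch}, VII.13.4) in this form: \emph{if $\bM/\Q$ is a finite Galois extension, then each element of $\Gal(\bM/\Q)$ is the restriction of a Frobenius element at $p$ for infinitely many $p$.} In particular, infinitely many $p$ split totally in $\bM$.
\end{se}

\begin{lem} \label{frob}
Let $p$ be unramified in $\bK_\chi/\Q$, and let $\tau$ be a Frobenius element at $p$. There is a bijection $\iota \mapsto \p_\iota$ from the embeddings of $\bK$ fixed by $\tau$ to the primes of $\bK$ of norm $p$, such that $\chi_\iota(\tau)=\chi(\p_\iota)$. Consequently, $t_\chi(\tau)=a_p(\chi)$.
\end{lem}

\begin{proof}
Use the embedding $\Qbar \subseteq \Qbar_p$ that defines $\tau$. Each $\iota$ induces a prime $\p_\iota$ of $\bK$, with completion $\iota(\bK)\Q_p$. This field is unramified over $\Q_p$, so its Galois group is generated by the Frobenius automorphism. Hence $\tau\iota=\iota$ if and only if $\iota(\bK) \subseteq \Q_p$. The embeddings $\bK \to \Q_p$ correspond bijectively to the primes with completion $\Q_p$, and as $p$ is unramified, these are the primes of norm $p$. For such $\iota$, the element $\tilde\iota^{-1}\tau\,\tilde\iota$ fixes the prime of $\bK_\chi$ induced by $\tilde\iota$, and raises the elements of its residue field to the power $p=N(\p_\iota)$. So it restricts to $\Frob_{\p_\iota}$ on $\bK_\chi$.
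\end{proof}

\begin{cor} \label{equal}
If $\chi \in \widehat G_{\bK}^{\ab}$ and $\eta \in \widehat G_{\bL}^{\ab}$ satisfy $a_p(\chi)-a_p(\eta) \to 0$, then $t_\chi=t_\eta$.
\end{cor}

\begin{proof}
Both functions factor through $\Gal(\bM/\Q)$ for some finite Galois extension $\bM$. By Chebotarev's theorem and the lemma, each value of $t_\chi-t_\eta$ equals $a_p(\chi)-a_p(\eta)$ for infinitely many $p$, and so it is zero.
\end{proof}

\section{Recovering the field}

\begin{lem} \label{stab}
Let $\bK$ be any number field and $\chi \in \widehat G_{\bK}^{\ab}$. Suppose that $\tau \in G_{\Q}$ fixes all embeddings of $\bK$, and that
\begin{equation} \label{refl}
t_\chi(\tau^2)=t_\chi(1), \qquad t_\chi(\tau)=t_\chi(1)-2.
\end{equation}
Then there is an embedding $\kappa \colon \bK \to \Qbar$ with
$$ \{g \in G_{\Q} \, : \, t_\chi(\tau g) \neq t_\chi(g)\}=\Gal(\Qbar/\kappa\bK). $$
\end{lem}

\begin{proof}
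Put $n=[\bK:\Q]=t_\chi(1)$. The $n$ numbers $z_\iota=\chi_\iota(\tau)$ are roots of unity, and
$$ \chi_\iota(\tau g)=z_\iota\,\chi_\iota(g) \quad \mbox{for all } g \in G_{\Q}, $$
both sides being zero for $g \notin G_\iota$. The first equation in \eqref{refl} reads $\sum z_\iota^2=n$, so $z_\iota=\pm1$ for all $\iota$. The second then shows that $z_\iota=-1$ for exactly one embedding $\iota=\kappa$. Hence
$$ t_\chi(g)-t_\chi(\tau g)=\sum_\iota (1-z_\iota)\chi_\iota(g)=2\chi_\kappa(g), $$
and this is non-zero exactly for $g \in G_\kappa$.
\end{proof}

\begin{prop} \label{field}
Condition $(\ast)$ implies that $\bK$ and $\bL$ are isomorphic.
\end{prop}

\begin{proof}
Choose an odd prime number $\ell$ that splits totally in both $\bK$ and $\bL$, and a Frobenius element $\tau$ at $\ell$. By Lemma \ref{frob} for the trivial characters, $\tau$ fixes all embeddings of $\bK$ and all embeddings of $\bL$.

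Let $\fl_1,\dots,\fl_n$ be the primes of $\bK$ above $\ell$. By the Chinese remainder theorem, some integer $\alpha$ of $\bK$ is a non-square modulo $\fl_1$ and is congruent to $1$ modulo $\fl_2,\dots,\fl_n$. Let $\chi$ be the quadratic character of $\bK(\sqrt{\alpha})/\bK$. It is unramified above $\ell$, with values $-1,1,\dots,1$ at $\fl_1,\dots,\fl_n$. By Lemma \ref{frob}, these values are the numbers $\chi_\iota(\tau)$, so $t_\chi$ satisfies \eqref{refl}.

By $(\ast)$ and Corollary \ref{equal}, there is an $\eta \in \widehat G_{\bL}^{\ab}$ with $t_\eta=t_\chi$. Thus Lemma \ref{stab} applies both to $(\bK,\chi)$ and to $(\bL,\eta)$, and it describes the same subset of $G_{\Q}$ in the two cases. We obtain embeddings $\kappa$ of $\bK$ and $\kappa'$ of $\bL$ with
$$ \Gal(\Qbar/\kappa\bK)=\Gal(\Qbar/\kappa'\bL), $$
and hence $\kappa\bK=\kappa'\bL$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

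An isomorphism of fields carries the ideals, norms, adeles, abelian extensions and Artin map of $\bK$ to those of $\bL$, so (i) implies (ii), (iii) and (iv). Clearly (ii) implies (ii)$'$. By Proposition \ref{field}, it remains to deduce $(\ast)$ from each of (ii)$'$, (iii) and (iv).

For (ii)$'$, this is Proposition \ref{match}.

For (iii), take $\eta=\psi(\chi)$. A Dirichlet series determines its coefficients, so $a_p(\chi)=a_p(\eta)$ for all $p$.

For (iv), take $\eta=\chi \circ \hat\psi^{-1}$. The hypothesis for $U=\ker\chi$ gives $\eta(\Psi(\p))=\chi(\p)$ at all primes $\p$ where $\chi$ is unramified. Since $\Psi$ is a bijection between the ideals of norm $p$ in the two fields, we get $a_p(\chi)=a_p(\eta)$ for all but finitely many $p$. \qed

\begin{remark}[Relaxing the conditions]
The injectivity of $\varphi$ played no role in Part \ref{part1}. So a surjective $*$-homomorphism $A_{\bK} \to A_{\bL}$ that intertwines the time evolutions already forces the fields to be isomorphic. In Part \ref{part2}, condition $(\ast)$ was used for a single quadratic character. This character depends on $\bL$ through the choice of $\ell$, and in general some such dependence is unavoidable (\cite{Pin}, Theorem 3.2.2; cf.\ \cite{Sol2}, Section 1.2).
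\end{remark}

\end{document}
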